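# The exact Yamada–Watanabe condition for McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an integral test on concave moduli of continuity that is necessary and sufficient for all McKean–Vlasov equations with those moduli to have unique solutions. It covers every dimension and every Wasserstein distance $\mathcal W_p$, $1\le p<\infty$. In dimension one, with Lipschitz drift and $\mathcal W_1$-Lipschitz dependence on the law, the exact condition on the spatial modulus $\rho$ of the diffusion coefficient is $\int_0 dx/\rho(x)=\infty$. We also strengthen the recent counterexample of Bergerhausen, Nikolaev and Prömel: we allow all Hölder exponents in $(0,1)$ and smooth interactions, find the exact growth rate, and obtain non-uniqueness from any prescribed initial law.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $p\in[1,\infty)$ and $T>0$. With $B$ a $d$-dimensional Brownian motion, consider in $\mathbb R^d$ the equation
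$$
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t,\qquad \mu_t=\mathcal L(X_t).\tag{1}
$$
Let $\mathcal P_p$ be the set of laws with finite $p$-th moment. Write $\|X\|_p$ for the $L^p$ norm and $\|\mu\|_p=\mathcal W_p(\mu,\delta_0)$. A *solution* is a weak solution on $[0,T]$ with $\sup_t\|X_t\|_p<\infty$.

A *modulus* is a continuous, concave, nondecreasing function $\chi:[0,\infty)\to[0,\infty)$ with $\chi(0)=0$. The zero function is allowed. Given moduli $\kappa,\rho,\omega$, we call Borel coefficients *admissible* if $b(t,0,\delta_0)$ and $\sigma(t,0,\delta_0)$ are bounded and
$$
\begin{aligned}
|b(t,x,\mu)-b(t,y,\nu)|&\le\kappa(|x-y|)+\kappa(\mathcal W_p(\mu,\nu)),\\
\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|&\le\rho(|x-y|)+\omega(\mathcal W_p(\mu,\nu)).
\end{aligned}
$$
Here $\|\cdot\|$ is the operator norm. We assume throughout that $\kappa+\omega\not\equiv0$, so that some dependence on the law is permitted. No ellipticity is assumed.

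### 1.2 Previous results

For ordinary SDEs in dimension one, Yamada and Watanabe [YW] proved pathwise uniqueness when $\int_0\rho^{-2}=\infty$. Girsanov's example $dX=|X|^\alpha dB$ with $\alpha<1/2$ shows that the exponent $1/2$ is optimal [G]. For $d\ge2$ the classical condition is $\int_0x\rho(x)^{-2}dx=\infty$; see [WY, S] for this condition and for counterexamples.

The one-dimensional condition extends to (1) with $p=1$ when $\sigma$ does not depend on the law [BMM, KMP1]. For degenerate, law-dependent $\sigma$, mean-square estimates give uniqueness under Osgood conditions on the *squared* moduli [DQ, KMP2]. On the logarithmic scale these reach $\rho(x)=x\sqrt{\log(1/x)}$. See [LL] for Perron–Nagumo conditions, and [CF, PR] for Hölder coefficients under uniform ellipticity.

In the negative direction, Bergerhausen, Nikolaev and Prömel [BNP] considered
$$
dX_t=\big(C_1|X_t|^\alpha+F(\mu_t)\big)\,dB_t,\qquad X_0=0,\tag{2}
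$$
where $d=1$, $C_1>0$, and $F\ge0$ is $\mathcal W_1$-Lipschitz with $F(\delta_0)=0$. For $\alpha\in(1/2,1)$ and $F(\mu)\ge c\|\mu\|_1$, they constructed a strong solution with $\mathbb E|X_t|\ge c't^{\alpha/(1-\alpha)}$ for small $t$. Since $0$ is also a solution, uniqueness fails.

Even for Lipschitz dependence on the law, these results leave open the range between $x\sqrt{\log(1/x)}$ and the Hölder moduli.

### 1.3 Results

With the conventions $1/0=\infty$ and $1/\infty=0$, define for $m>0$
$$
\Psi(m)=\begin{cases}
\displaystyle\Big(\int_0^m\frac{dx}{(\rho(x)+\omega(m))^2}\Big)^{-1}&\text{if }d=p=1,\\[3mm]
\displaystyle\frac{(\rho(m)+\omega(m))^2}{m}&\text{if }d+p>2,
\end{cases}
$$
and put
$$
G=\kappa+\Psi,\qquad \Theta(\delta)=\int_0^\delta\frac{dm}{G(m)}.
$$

**Theorem 1.**

(a) *If $\Theta(1)=\infty$, then for all admissible coefficients and all $\mu_0\in\mathcal P_p$, equation (1) has a strong solution. Pathwise uniqueness and uniqueness in law hold.*

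(b) *If $\Theta(1)<\infty$, then the admissible equation*
$$
dX_t=\kappa(\|X_t\|_p)\,e_1\,dt+\big(\rho(|X_t|)+\omega(\|X_t\|_p)\big)\,dB_t,\qquad X_0=0,\tag{3}
$$
*has, besides $0$, a solution with $\|X_t\|_p>0$ for all $t\in(0,T]$. Thus both kinds of uniqueness fail. If $d=1$ and $\int_0\rho^{-2}=\infty$, this solution is strong.*

Here $e_1$ is the first coordinate vector. In the next statement, "uniqueness holds" means that it holds for all admissible coefficients.

**Corollary 2.** *Let $\kappa(m)=Lm$ with $L>0$.*

(i) *If $d=p=1$ and $\omega(m)=Lm$, uniqueness holds if and only if $\int_0dx/\rho(x)=\infty$.*

(ii) *Suppose that $\rho(x)=x\log^{a_1}(1/x)$ and $\omega(x)=x\log^{a_2}(1/x)$ near $0$, with $a_1,a_2\ge0$. If $d=p=1$, uniqueness holds if and only if $\max(a_1,a_2)+a_2\le1$. If $d+p>2$, it holds if and only if $\max(a_1,a_2)\le1/2$.*

(iii) *Let $d=1$ and $\omega\equiv0$. If $p=1$, uniqueness holds if and only if $\int_0\rho^{-2}=\infty$. If $p>1$, it holds if and only if $\int_0x\rho(x)^{-2}dx=\infty$.*

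By (i), $\rho(x)=x\log(1/x)$ gives uniqueness and $x\log^{1+\varepsilon}(1/x)$ does not. In particular, uniqueness can fail for a coefficient that is Hölder continuous of every order below one. By (iii), the Yamada–Watanabe theorem fails for $\mathcal W_2$-Lipschitz drifts even when $\sigma$ does not depend on the law. For example,
$$dX_t=(\mathbb EX_t^2)^{1/2}dt+\sqrt{|X_t|}\,dB_t,\qquad X_0=0,$$
has a nonzero strong solution.

The next theorem strengthens the result of [BNP] for their own equation.

**Theorem 3.** *Consider (2) with any $\alpha\in(0,1)$. Suppose that for some $c_0>0$ and $N\ge1$,*
$$F(\mu)\ge c_0\int\min(|y|,|y|^N)\,\mu(dy).$$

(a) *There is a solution, with finite moments of all orders, such that $\mathbb E|X_t|>0$ for all $t\in(0,T]$. It is strong if $\alpha\ge1/2$.*

(b) *Let $N=1$, let $X$ be any nonzero solution, and put $t_0=\sup\{t:\mathbb E|X_t|=0\}$. As $h\downarrow0$,*
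$$
\mathbb E|X_{t_0+h}|\asymp
\begin{cases}h^{\alpha/(1-\alpha)},&\alpha>1/2,\\ h/\log(1/h),&\alpha=1/2,\\ h^{1/(2-2\alpha)},&\alpha<1/2.\end{cases}
$$

Here $\asymp$ means comparability up to positive constants. Part (a) covers $F(\mu)=\int(\sqrt{1+y^2}-1)\,\mu(dy)$, whose kernel is real analytic. By contrast, the hypotheses of [BNP] force any such kernel to have a corner at $0$.

Non-uniqueness also does not require a singular initial law.

**Theorem 4.** *Let $\mu_0\in\mathcal P_1(\mathbb R)$ be arbitrary, and let $\rho$ be a modulus with $\int_0^1dx/\rho(x)<\infty$. Then*
$$
dX_t=\Big(\rho(|X_t|)+\big|\,\mathbb E|X_t|-\|\mu_0\|_1\big|\Big)\,dB_t,\qquad X_0\sim\mu_0,\tag{4}
$$
*has two solutions whose marginal laws differ at every $t\in(0,T]$.*

**What is new.** When $d+p>2$, Theorem 1(a) is a moment estimate of the known kind, which we include for completeness. The new results are sufficiency for $d=p=1$ with law-dependent $\sigma$, necessity for general triples of moduli for all $d$ and $p$, and Theorems 3 and 4. Section 3 uses a Yamada–Watanabe test function, chosen afresh at each dyadic scale. Lemma 7 is a localized form of the spreading estimate in [BNP].

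## 2. Preliminaries

The positive constants $c,C$ may depend on $d,p,T$ and the fixed data. They never depend on the approximation index $n$ or on the scales $m,\delta,\varepsilon,R,M$.

Every modulus is subadditive, has linear growth, and satisfies
$$\chi(x)\le\chi(kx)\le k\chi(x),\qquad k\ge1.\tag{5}$$
Subadditivity shows that (3) is admissible. The function $G$ is positive and finite. From (5), after substituting $x=my$ in the case $d=p=1$, we get $k^{-1}G(m)\le G(km)\le kG(m)$ for $k\ge1$. Hence
$$
\frac m{G(m)}\ \text{is nondecreasing},\qquad \frac{m}{4G(m)}\le\int_{m/2}^m\frac{dv}{G(v)}\le\frac m{G(m)}.\tag{6}
$$

In dimension one we use Itô's formula for convex $C^1$ functions with absolutely continuous derivative. It follows from the Itô–Tanaka and occupation formulas [RY, VI.1].

The following facts are standard; compare [DQ, HSS].

**Lemma 5.** *Let $b,\sigma$ be admissible and let $\mu_0\in\mathcal P_p$.*

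(i) *Every solution satisfies $\mathbb E[\sup_t|X_t|^k\mid\mathcal F_0]\le C_k(1+|X_0|)^k$ for all $k\ge1$. In particular, $t\mapsto X_t$ is continuous in $L^p$, and $\mathbb E(\int_0^T\|\sigma(t,X_t,\mu_t)\|^2dt)^{1/2}<\infty$.*

(ii) *A solution exists.*

(iii) *Let $X^n$ be a solution with $\sigma$ replaced by $\sigma+n^{-1}I$. Then a subsequence converges in law to a solution of (1), and its marginals converge in $\mathcal W_p$.*

*Proof.* Take $k\ge\max(p,4)$ and put $M_t=\sup_{u\le t}\|X_u\|_p$. After localization, linear growth and the Burkholder–Davis–Gundy and Gronwall inequalities give
$$
\mathbb E\Big[\sup_{u\le t}|X_u|^k\,\Big|\,\mathcal F_0\Big]\le C\Big(1+|X_0|^k+\int_0^tM_u^k\,du\Big).
$$
Raise this to the power $p/k$, use Jensen's inequality, and take expectations. We obtain $M_t^k\le C(1+\|\mu_0\|_p^k+\int_0^tM_u^k\,du)$, and Gronwall's lemma gives (i). In the same way,
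$$\mathbb E[|X_t-X_s|^4\mid\mathcal F_0]\le C(1+|X_0|)^4|t-s|^2.$$

These bounds hold uniformly for the $X^n$. They also hold uniformly for the Euler schemes in which the state and the law are frozen on a time grid. Splitting according to whether $|X_0|$ exceeds a large constant, we see that each family is tight and that $\sup_t|X_t|^p$ is uniformly integrable along it.

By Skorokhod's representation theorem, a subsequence converges uniformly in time, both almost surely and in $L^p$. The coefficients are continuous in $(x,\mu)$, so the martingale problem passes to the limit. The uniform integrability needed for this follows from (i), after multiplying by a compactly supported continuous function of $X_0$. This proves (ii) and (iii). ∎

## 3. Uniqueness

**Proposition 6.** *Let $X,Y$ solve the same admissible equation, on the same filtered space and with the same Brownian motion. Put $z_t=\|X_t-Y_t\|_p$. If $z_t>2z_0$, then*
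$$\int_{2z_0}^{z_t}\frac{dm}{G(m)}\le Ct.$$

*Proof.* We first bound the doubling time from below. Suppose that $z_s=m/2$, $z_t=m>0$, and $z_u\le m$ on $[s,t]$. We claim that
$$t-s\ge c\,m/G(m).\tag{7}$$
Write $Z=X-Y$ and $dZ=\beta\,du+H\,dB$. Since $\mathcal W_p(\mathcal L(X_u),\mathcal L(Y_u))\le z_u$, on $[s,t]$ we have
$$|\beta|\le\kappa(|Z|)+\kappa(m),\qquad\|H\|\le\rho(|Z|)+\omega(m).$$

*Case $d=p=1$.* For $\eta>0$, put $a(x)=\rho(|x|)+\omega(m)+\eta$ and $S=\int_0^{m/4}a^{-2}$. Define an even convex function $f$ by
$$f(0)=f'(0)=0,\qquad f''=S^{-1}a^{-2}\,\mathbf 1_{[-m/4,m/4]}.$$
Then $|f'|\le1$, $\ |x|-m/4\le f(x)\le|x|$, and $H^2f''(Z)\le1/S$. Jensen's inequality gives $\mathbb E|\beta|\le2\kappa(m)$. The stochastic integral in Itô's formula is a martingale by Lemma 5(i), so
$$
\frac{3m}4\le\mathbb Ef(Z_t)\le\frac m2+(t-s)\Big(2\kappa(m)+\frac1{2S}\Big).
$$
Since $a$ is nondecreasing on $[0,\infty)$, we have $S\ge\frac14\int_0^ma^{-2}$. Letting $\eta\downarrow0$ gives $m/4\le2(t-s)G(m)$, which is (7).

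*Case $d+p>2$.* Put $U=(|Z|^2+m^2/16)^{1/2}$. By (5), for every modulus $\chi$, both $\chi(|Z|)$ and $\chi(m)$ are at most $\chi(4U)\le4U\chi(m)/m$. Hence
$$|\beta|\le 8U\kappa(m)/m,\qquad \|H\|\le4U(\rho(m)+\omega(m))/m.$$
By Itô's formula, the drift of $U^p$ is at most $CU^pG(m)/m$. Thus $e^{-CuG(m)/m}U_u^p$ is a nonnegative supermartingale on $[s,t]$. Since $\|U_s\|_p\le3m/4$,
$$m^p\le\mathbb EU_t^p\le e^{C(t-s)G(m)/m}(3m/4)^p.$$
This again gives (7).

Now let $J\ge1$ be an integer with $2^{-J}z_t\ge z_0$. Apply (7) between the successive first hitting times of the levels $2^{-J}z_t,\dots,z_t/2,z_t$ by the continuous function $z$. By (6), $\int_{2^{-J}z_t}^{z_t}dm/G(m)\le Ct$. If $z_0>0$, take $J$ maximal. If $z_0=0$, let $J\to\infty$. ∎

**Proof of Theorem 1(a).** Proposition 6 with $z_0=0$ gives pathwise uniqueness, and Lemma 5 gives a weak solution.

Given any solution, freeze its flow $(\mu_t)$ in the coefficients. The resulting ordinary SDE is admissible, so it also has pathwise uniqueness. By the Yamada–Watanabe theorem [KS, §5.3.D], the solution is strong, and it can be realized with the same law on any space carrying $(X_0,B)$. Any two solutions of (1) with initial law $\mu_0$ can therefore be realized with the same $(X_0,B)$. They then coincide, which proves uniqueness in law. ∎

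## 4. Non-uniqueness

We prove Theorem 1(b). Its last assertion follows from [YW], applied to the equation with frozen law. It remains to construct the nonzero solution.

### 4.1 Reduction to a bound on passage times

By Lemma 5, there is a process $X=X^n$ with $X_0=0$ and
$$
dX_t=\kappa(m_t)e_1\,dt+H_t\,dB_t,\qquad H_t=\rho(|X_t|)+\omega(m_t)+\tfrac1n,\qquad m_t=\|X_t\|_p.
$$
It has moments of all orders. Put $D_t=\int_0^t\kappa(m_u)\,du$. Then $X_t-D_te_1$ is a centered martingale, so $D_t=|\mathbb EX_t|$. For $u\le t$ we also have $X_u=\mathbb E[X_t\mid\mathcal F_u]-(D_t-D_u)e_1$. Therefore
$$D_t\le m_t,\qquad m_u\le2m_t\quad(u\le t).\tag{8}$$
Since $H\ge1/n$, the process does not vanish identically on any interval. By (8), $m_t>0$ for all $t>0$.

Define
$$\tau(\delta)=\inf\{t:m_t\ge\delta\}\wedge T.$$
Then $\tau(0+)=0$. Whenever $\tau(\delta)<\tau(M)$, (8) gives
$$\delta/2\le m_u\le M\qquad\text{for }u\in[\tau(\delta),\tau(M)].\tag{9}$$

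It suffices to prove that
$$\tau(\delta)\to0\quad\text{as }\delta\downarrow0,\quad\text{uniformly in }n.\tag{10}$$
Indeed, given $t\in(0,T]$, choose $\delta>0$ such that $\tau(\delta)<t$ for all $n$. Then $\|X^n_t\|_p\ge\delta/2$ for all $n$, by (8). The limiting solution in Lemma 5(iii) satisfies the same bound.

### 4.2 The case $d=p=1$

**Lemma 7.** *Let $dX=\beta\,du+H\,dB$ be a real Itô process on $[s,t]$ with $\mathbb E(\int_s^tH_u^2du)^{1/2}<\infty$. Suppose that, for some $r,M>0$ and all $u\in[s,t]$,*
$$|H_u|\ge\rho(|X_u|)+r,\qquad \mathbb E|X_u|\le M,\qquad \mathbb E\int_s^t|\beta_v|\,dv\le M.$$
*Then*
$$t-s\le8M\int_0^{2M}\frac{dx}{(\rho(x)+r)^2}.$$

*Proof.* Call the last integral $S$. Define $f$ by $f(0)=f'(0)=0$ and
$$f''(x)=2(\rho(|x|)+r)^{-2}\mathbf 1_{\{|x|\le2M\}}.$$
Then $|f'|\le2S$ and $0\le f(x)\le2S|x|$. Itô's formula and Markov's inequality give
$$
2SM\ge\mathbb Ef(X_t)-\mathbb Ef(X_s)\ge-2SM+\int_s^t\mathbb P(|X_u|\le2M)\,du\ge-2SM+\frac{t-s}2.\qquad∎
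$$

Let $[s,t]=[\tau(m/2),\tau(m)]$, and suppose that $s<t$. By (5), (8) and (9), Lemma 7 applies with $M=m$ and $r=\omega(m)/4+1/n$. It gives $(t-s)\Psi(m)\le256m$. Also $(t-s)\kappa(m)/4\le D_t\le m$. Adding these bounds,
$$\tau(m)-\tau(m/2)\le260\,m/G(m).$$
Sum over $m=2^{-j}\delta$, $j\ge0$, and use (6). This gives $\tau(\delta)\le C\Theta(\delta)$, which proves (10).

### 4.3 The case $d+p>2$

In this case rare large excursions can drive the growth of $\|X_t\|_p$. To capture them, we estimate the passage time from $\delta$ to a power $\delta^\theta$.

Fix $q\in(1,p)$ if $d=1$, and put $q=3/4$ if $d\ge2$. In both cases $q<p$. Define
$$\langle x\rangle=\sqrt{1+|x|^2},\qquad w(x)=x_1+\langle x\rangle>0,\qquad V=w^q.$$
Then $V$ is smooth, $V(0)=1$ and $V(x)\le(1+2|x|)^q$. We claim that
$$\partial_1V=\frac{qV}{\langle x\rangle},\qquad\Delta V\ge\frac{cV}{\langle x\rangle^2}.\tag{11}$$
The identity follows from $\partial_1w=w/\langle x\rangle$. If $d=1$, then
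$$V''=q\Big(q-\frac{x}{\langle x\rangle}\Big)\frac{V}{\langle x\rangle^2}\ge q(q-1)\frac{V}{\langle x\rangle^2}.$$
In any dimension,
$$|\nabla w|^2=\frac{2w}{\langle x\rangle}-\frac1{\langle x\rangle^2},\qquad\Delta w=\frac{d-1}{\langle x\rangle}+\frac1{\langle x\rangle^3}.$$
For $d\ge2$ these formulas and $w\le2\langle x\rangle$ give
$$
\Delta V=qw^{q-1}\Delta w-q(1-q)w^{q-2}|\nabla w|^2\ge q(2q-1)\frac{w^{q-1}}{\langle x\rangle}\ge\frac{q(2q-1)}2\frac V{\langle x\rangle^2}.
$$
This proves (11). Note also that $|\nabla V|\le Cw^{q-1/2}$ has polynomial growth.

**Lemma 8.** *Let $0<\delta<M$ and $0<\varepsilon\le R$ satisfy $2\cdot3^qM^p\le\varepsilon^qR^{p-q}$. Put*
$$
\lambda=\inf_{0\le x\le R}\left[\frac{\kappa(\delta)}{x\vee\varepsilon}+\frac{(\rho(x)+\omega(\delta))^2}{(x\vee\varepsilon)^2}\right].
$$
*Then $\lambda\,(\tau(M)-\tau(\delta))\le C\log(1+2M/\varepsilon)$.*

*Proof.* We may assume that $\tau(\delta)<\tau(M)$. Let $V_u=V(X_u/\varepsilon)$ and $y_u=\mathbb EV_u$. The stochastic integral in Itô's formula for $V_u$ is a martingale, because $X$ has all moments. By (11), the drift of $V_u$ is at least
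$$
c\left[\frac{\kappa(m_u)}{|X_u|\vee\varepsilon}+\frac{H_u^2}{(|X_u|\vee\varepsilon)^2}\right]V_u\ge0.
$$
Hence $y_u\ge y_0=1$ for all $u$. For almost every $u\in[\tau(\delta),\tau(M)]$, (5) and (9) give
$$y_u'\ge c\lambda\,\mathbb E[V_u;\,|X_u|\le R].$$
If $|x|>R$, then $V(x/\varepsilon)\le(3|x|/\varepsilon)^q\le3^q\varepsilon^{-q}R^{q-p}|x|^p$. On the same time interval, therefore,
$$\mathbb E[V_u;\,|X_u|>R]\le3^q\varepsilon^{-q}R^{q-p}M^p\le\tfrac12\le\tfrac12y_u.$$
Thus $y'\ge c\lambda y/2$ there. On the other hand, $y_{\tau(M)}\le(1+2M/\varepsilon)^q$ because $q<p$. Taking logarithms proves the lemma. ∎

Put $\Lambda(m)=\kappa(m)/m+\omega(m)^2/m^2$. This function is positive and nonincreasing. Choose $a>0$ such that
$$\theta:=q/p+2a<1.$$
For small $\delta>0$, put $R_\delta=\delta^a$. Then $\delta<\delta^\theta<R_\delta<1$. We estimate $h_\delta=\tau(\delta^\theta)-\tau(\delta)$ in two ways.

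*First estimate.* Apply Lemma 8 to the levels $m/2$ and $m$, with $\varepsilon=R=6m$. Then $\lambda\ge\Lambda(m)/144$, so
$$\tau(m)-\tau(m/2)\le C/\Lambda(m).$$
The interval $[\delta,\delta^\theta]$ is covered by $O(\log(1/\delta))$ intervals $[m/2,m]$ with $m\le\delta^\theta\le R_\delta$. Hence
$$h_\delta\,\Lambda(R_\delta)\le C\log(1/\delta).\tag{12}$$

*Second estimate.* Apply Lemma 8 with $M=\delta^\theta$, $R=R_\delta$ and $\varepsilon=\delta R^2$. Its hypothesis holds for small $\delta$, because
$$\frac{M^p}{\varepsilon^qR^{p-q}}=\delta^{a(p-q)}\to0.$$
For $\varepsilon\le x\le R$, the bracket defining $\lambda$ is at least $\rho(x)^2/x^2\ge\rho(R)^2/R^2$. For $x\le\varepsilon$, it is at least $\Lambda(\delta)/R^2\ge\Lambda(1)/R^2$. Since $\rho(R)\le\rho(1)$, we get $\lambda\ge c\rho(R)^2/R^2$. Thus
$$h_\delta\,\rho(R_\delta)^2/R_\delta^2\le C\log(1/\delta).\tag{13}$$

*Conclusion.* We have $G(R)/R\le2\Lambda(R)+2\rho(R)^2/R^2$. By (12), (13) and the monotonicity in (6),
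$$
\tau(\delta^\theta)-\tau(\delta)\le C\log(1/\delta)\frac{R_\delta}{G(R_\delta)}\le C'\int_{\delta^a}^{\delta^{a\theta}}\frac{dm}{G(m)}.
$$
Sum this inequality over the levels $\delta,\delta^{1/\theta},\delta^{1/\theta^2},\dots$. For small $\delta$ we obtain $\tau(\delta)\le C\Theta(\delta^{a\theta})$. This proves (10) and completes the proof of Theorem 1. ∎

### 4.4 Proof of Corollary 2

(i) Here $\Psi(m)\ge L^2m$, so $G\asymp\Psi$. By Fubini's theorem,
$$
\int_0^1\frac{dm}{\Psi(m)}=\int_0^1\!\!\int_x^1\frac{dm\,dx}{(\rho(x)+Lm)^2}=\frac1L\int_0^1\Big(\frac1{\rho(x)+Lx}-\frac1{\rho(x)+L}\Big)dx.\tag{14}
$$
Either $\rho\equiv0$, or $\rho(x)\ge\rho(1)x>0$ on $(0,1]$. In both cases (14) diverges exactly when $\int_0dx/\rho(x)$ does.

(ii) Put $\ell=\log(1/m)$ and first let $d=p=1$. On $[m^2,m]$ we have $\rho(x)\asymp x\ell^{a_1}$, while $[0,m^2]$ contributes $O(1)$ to $1/\Psi(m)$. Integration gives $G(m)\asymp m\ell^{a_2}(\ell^{a_1}+\ell^{a_2})$. If $d+p>2$, then $G(m)\asymp m\ell^{2\max(a_1,a_2)}$. Finally, $\int_0dm/(m\ell^\gamma)$ diverges exactly when $\gamma\le1$.

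(iii) Let $p=1$. If $\int_0\rho^{-2}=\infty$, then $\Psi\equiv0$ and $G(m)=Lm$. Otherwise $1/\Psi$ is bounded near $0$. For $p>1$ and $\rho\not\equiv0$, we have $G(m)\asymp\rho(m)^2/m$ near $0$. The case $\rho\equiv0$ is immediate. ∎

## 5. Proofs of Theorems 3 and 4

In this section $d=p=1$ and $\kappa\equiv0$. All solutions are martingales, so $m_t=\mathbb E|X_t|$ is continuous and nondecreasing.

**Lemma 9.** *Let $\omega\not\equiv0$, and let $dX=H\,dB$ on $[t_0,t]$, with $X_{t_0}$ and $(\int_{t_0}^tH_u^2du)^{1/2}$ integrable. Suppose that $m_u>0$ for $u>t_0$ and that $|H_u|\ge\rho(|X_u|)+\omega(m_u)$. Then $t-t_0\le256\,\Theta(m_t)$.*

*Proof.* By Lemma 7 with $M=m$ and $r=\omega(m)/2$, the interval on which $m/2\le m_u\le m$ has length at most $64m/\Psi(m)$. These intervals, for $m=2^{-j}m_t$ with $j\ge0$, cover $(t_0,t]$. Sum and use (6). ∎

### Proof of Theorem 3

(a) Let $X=X^n$ solve (2) with $1/n$ added to the diffusion coefficient. Define $\tau$ as in Section 4.1. As there, it suffices to prove (10). The moment bounds then follow from Lemma 5, and for $\alpha\ge1/2$ the solution is strong by [YW].

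For $k\ge0$, put
$$q_k=1+2k(1-\alpha),\qquad g_k(y)=\min(|y|,|y|^{q_k}).$$
For $k\ge1$, define $f_k$ by $f_k(0)=f_k'(0)=0$ and $f_k''(y)=|y|^{q_k-2}\mathbf 1_{\{0<|y|\le1\}}$. Then $f_k$ is convex and Lipschitz, and $f_k\asymp g_k$. Since $q_k-2+2\alpha=q_{k-1}$, Itô's formula gives
$$\mathbb Ef_k(X_t)\ge c\int_0^t\mathbb E[g_{k-1}(X_u);\,|X_u|\le1]\,du.$$
For $u\le t$, convexity gives
$$\mathbb Ef_k(X_t)\ge\mathbb Ef_k(X_u)\ge c\,\mathbb E[g_{k-1}(X_u);\,|X_u|>1].$$
Integrating the second bound over $u\in[0,t]$ and adding the first, we obtain
$$\mathbb Eg_k(X_t)\ge c\int_0^t\mathbb Eg_{k-1}(X_u)\,du.$$
Fix $k$ with $q_k\ge N$. Since $\mathbb Eg_0(X_u)=m_u$ is nondecreasing, iteration gives
$$F(\mu_t)\ge c_0\,\mathbb Eg_k(X_t)\ge c\,(t-s)^km_s,\qquad s\le t.\tag{15}$$

Let $m\le1$, and suppose that $h=\tau(m)-\tau(m/2)>0$. By (15), on the second half of $[\tau(m/2),\tau(m)]$ we have $F(\mu_u)\ge r:=ch^km$. Since $\alpha<1$, we can choose $\nu\in(0,1)$ with $\alpha(2-\nu)<1$. Lemma 7 and the inequality $(C_1x^\alpha+r)^2\ge(C_1x^\alpha)^{2-\nu}r^\nu$ give
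$$h\le Cm\,r^{-\nu}\int_0^2x^{-\alpha(2-\nu)}dx\le Cm^{1-\nu}h^{-k\nu}.$$
Hence $h\le Cm^{(1-\nu)/(1+k\nu)}$. Summing over dyadic levels proves (10).

(b) The solution vanishes on $[0,t_0]$, so after a time shift we may assume that $t_0=0$. Let $L$ be a Lipschitz constant of $F$, and define $\Psi,\Theta$ using $\rho(x)=C_1x^\alpha$ and $\omega(m)=Lm$.

Proposition 6 with $Y=0$ gives $\Theta(m_t)\le Ct$. Lemma 9 gives $t\le C\Theta(m_t)$, because replacing $L$ by $c_0$ changes $\Theta$ by a bounded factor. Thus $\Theta(m_t)\asymp t$. Moreover,
$$
\frac1{\Psi(m)}=m^{1/\alpha-2}\int_0^{m^{1-1/\alpha}}\frac{dy}{(C_1y^\alpha+L)^2}.
$$
As $m\downarrow0$, it follows that
$$
\Theta(m)\asymp\begin{cases}m^{(1-\alpha)/\alpha},&\alpha>1/2,\\ m\log(1/m),&\alpha=1/2,\\ m^{2-2\alpha},&\alpha<1/2.\end{cases}
$$
Inverting these relations proves (b). ∎

### Proof of Theorem 4

*The first solution.* Take a solution of $dY=\rho(|Y|)\,dB$ with initial law $\mu_0$, and stop it at its first zero. The stopped process solves the same equation, since $\rho(0)=0$. It is a martingale that does not change sign, so
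$$\mathbb E|Y_t|=\mathbb E[\operatorname{sgn}(Y_0)Y_t]=\|\mu_0\|_1.$$
Hence $Y$ solves (4).

*The second solution.* Let $X=X^n$ solve (4) with $1/n$ added to the diffusion coefficient, and write $dX=H\,dB$. Let $\zeta$ be the first zero of $X$. As above, $\mathbb E|X_{t\wedge\zeta}|=\|\mu_0\|_1$. Therefore
$$\ell_t:=\mathbb E|X_t|-\|\mu_0\|_1=\mathbb E[|X_t|;\,\zeta\le t].\tag{16}$$
Fix $0<t_0<t\le T$. We show that $\ell_t$ has a positive lower bound independent of $n$.

*Step 1: $\mathbb P(\zeta\le t_0)\ge\pi$ for some $\pi>0$ independent of $n$.* By the Dambis–Dubins–Schwarz theorem, $X_u=W_{[X]_u}$. Here $[X]$ is the quadratic variation, and $W$ is a Brownian motion with initial law $\mu_0$, possibly on an extended space. Let $\zeta_W$ be the first zero of $W$, and put
$$A=\int_0^{\zeta_W}\rho(|W_v|)^{-2}\,dv.$$
On $\{\zeta>t_0\}$ we have $A\ge\int_0^{t_0}H_u^2\rho(|X_u|)^{-2}du\ge t_0$. Thus
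$$\mathbb P(\zeta\le t_0)\ge\pi:=\mathbb P(A<t_0),$$
and $\pi$ does not depend on $n$.

To see that $\pi>0$, condition on $W_0=x$. If $x=0$, then $A=0$, so by symmetry we may assume $x>0$. Brownian motion started at $y>0$ leaves $(0,2y)$ through $0$ with probability $1/2$. By the Green function formula, the expected integral of $\rho(W)^{-2}$ up to this exit is at most $\int_0^{2y}z\rho(z)^{-2}dz$. This tends to $0$ with $y$, because $z/\rho(z)$ is bounded near $0$ and $1/\rho$ is integrable. Markov's inequality now gives $\mathbb P_y(A<t_0/2)\ge1/4$ for some $y\in(0,x)$.

From $x$, Brownian motion reaches $y$ before time $\rho(y)^2t_0/2$ with positive probability. On that event, the contribution to $A$ before reaching $y$ is at most $t_0/2$. The strong Markov property gives $\mathbb P_x(A<t_0)>0$. Hence $\pi>0$.

*Step 2: spreading after time $t_0$.* Let $\mathbb Q=\mathbb P(\,\cdot\mid\zeta\le t_0)$ and $\tilde m_u=\mathbb E_{\mathbb Q}|X_u|$. The conditioning event belongs to $\mathcal F_{t_0}$, so under $\mathbb Q$ the increments of $B$ after $t_0$ remain Brownian. Since $H\ge1/n$, we have $\tilde m_u>0$ for $u>t_0$. By (16), $\ell_u\ge\pi\tilde m_u$ for $u\ge t_0$, and hence
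$$H_u\ge\rho(|X_u|)+\pi\tilde m_u.$$
Apply Lemma 9 under $\mathbb Q$ with $\omega(m)=\pi m$. It gives
$$t-t_0\le256\,\Theta(\tilde m_t)\le256\,\Theta(\ell_t/\pi).$$
By (14) with $L=\pi$, the function $\Theta$ is finite, so $\Theta(0+)=0$. Thus $\ell_t$ is bounded away from zero, uniformly in $n$.

The limit in Lemma 5(iii) therefore solves (4) and satisfies $\mathbb E|X_t|>\|\mu_0\|_1=\mathbb E|Y_t|$ for every $t\in(0,T]$. ∎
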